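\documentclass[12pt]{amsart}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Htwo}{\mathbb H^2}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Harmonic maps with prescribed vertical foliation]{Images of harmonic maps with prescribed vertical foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every planar metric tree, we determine exactly which ideal polygons are images of harmonic embeddings of the complex plane whose polynomial Hopf differential has that tree as its vertical leaf space. No symmetry is assumed. It follows that the tree determines every cross-ratio of the image up to a factor depending only on the degree, and we find the best such factor.
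\end{abstract}
\maketitle

This paper describes all that the vertical measured foliation of a polynomial Hopf differential says about the image of the corresponding harmonic embedding $u:\C\to\Htwo$. Au and Wan \cite{AW} treated the symmetric differentials $[z^{2m}-(a+\ii b)z^{m-1}]dz^2$. They found that the foliation determines the image, and they computed its vertices. We treat all polynomials. A given foliation then allows a whole family of images, which we describe by explicit equations and inequalities. The formula of Au and Wan is the case in which symmetry leaves only one solution.

Fix $n\ge2$ and put $N=n+2$. After an affine change of variable, a polynomial quadratic differential of degree $n$ belongs to
$$
\Q_n=\{\Phi=P(z)dz^2\,;\ P=z^n+a_{n-2}z^{n-2}+\dots+a_0\}\cong\C^{n-1}.
$$
The image of its complete harmonic embedding is the interior of an ideal $N$-gon \cite{HTTW}. The leaf space $T_\Phi$ of its vertical foliation is a planar metric tree with $N$ infinite edges. We label both the vertices of the polygon and the infinite edges by $j\in\Z_N$, according to the directions $\arg z=2\pi j/N$.

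Let $\T_n$ be the set of planar metric trees with $N$ infinite edges, labelled counterclockwise, and finitely many vertices, all of valence at least $3$. For $T\in\T_n$, let $t_{ij}$ be the distance between the $i$-th and the $j$-th infinite edges. A pair $ij$ of distinct labels is a \emph{chord}. It is a \emph{side} if $j=i\pm1$, and a \emph{diagonal} otherwise.

\begin{main}\label{thm-1}
Let $T\in\T_n$, and let $\xi_0,\dots,\xi_{N-1}$ be distinct points of the unit circle in counterclockwise order. There is a differential $\Phi\in\Q_n$ with $T_\Phi=T$ whose harmonic embedding has, up to isometry, the image with vertices $\xi_0,\dots,\xi_{N-1}$ if and only if there are positive numbers $r_0,\dots,r_{N-1}$ such that
\begin{equation}\tag{$*$}\label{star}
\begin{aligned}
r_ir_j|\xi_i-\xi_j|&=e^{t_{ij}}&&\text{for every side } ij,\\
r_ir_j|\xi_i-\xi_j|&>e^{t_{ij}}&&\text{for every diagonal } ij.
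\end{aligned}
\end{equation}
The set of all such $\Phi$ is homeomorphic to the set of solutions of \eqref{star}. When it is nonempty, it is a point for odd $n$ and an open interval for even $n$.
\end{main}

The inequalities confine the polygon to a bounded region, whose size can be computed. Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers and put
$$
C_n=\min\{F_n^2,\ F_{n-1}F_{n+1}\},\qquad\text{so that}\qquad C_2,C_3,C_4,C_5,\ldots=1,3,9,24,\ldots
$$

\begin{main}\label{thm-2}
For every $\Phi\in\Q_n$ and all distinct labels $i,j,k,l$ in cyclic order, the vertices of the image satisfy
$$
\left|\,\log\frac{|\xi_i-\xi_j|\,|\xi_k-\xi_l|}{|\xi_j-\xi_k|\,|\xi_l-\xi_i|}-(t_{ij}+t_{kl}-t_{jk}-t_{li})\right|\le\log C_n .
$$
For each $n$, the constant $C_n$ is the best possible.
\end{main}

Theorem~\ref{thm-1} also settles the case of every rotation group. If $N=k\ell$, the images of the $\Z_k$-invariant differentials with a given tree form a manifold of dimension $2\lfloor(\ell-1)/2\rfloor$ (Theorem~\ref{thm-sym}). So the regular polygons ($\ell=1$) and the family of Au and Wan ($\ell=2$) are the only ones of these families in which the vertical foliation determines the image.

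The problem of relating the coefficients of $P$ to the vertices of the image goes back to Shi and Tam \cite{ST}. Since \cite{AW}, Gupta \cite{Gupta} has shown that the residue of $\sqrt\Phi$ determines the alternating sum of the truncated side lengths of the image, also for crowned surfaces. This is the solvability condition for the equations in \eqref{star}. Asymptotic relations along rays $s\Phi$, $s\to\infty$, are also known. Allegretti \cite{All} related the growth of shear coordinates to periods, and Sakai \cite{Sakai} proved that the rescaled images converge uniformly to the tree. The necessity of \eqref{star} rests on estimates familiar from these works. The new points are its sufficiency, the description of all differentials with given tree and image, and the sharp bound valid on the whole of $\Q_n$. We do not obtain a closed formula for the vertices in terms of the coefficients of a general $P$.

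Our method is to attach to $\Phi$ a canonical horocycle at each vertex of the image. We then show that the tree and the polygon with its horocycles are global coordinates on $\Q_n$. Several ideas come from elsewhere. For closed surfaces, Tholozan \cite{Tho} used Hopf differentials to parametrize the hyperbolic structures dominating a given representation, and \eqref{star} is a domination condition of this kind. Our uniqueness proof views the projection onto the tree as a maximal graph over the polygon. It is a Lorentzian counterpart of the uniqueness of tree-valued minimal graphs due to Pan and Wolf \cite{PW}, which concerns the horizontal foliation. For real-valued graphs, compare the Jenkins--Serrin conditions in \cite{CR} and their Lorentzian form in \cite{AF}. When $T$ has a single vertex, the closure of the region defined by \eqref{star} is the superunitary region of type $A_{n-1}$, which Gunawan and Muller \cite{GM} showed to be an associahedron. Fibonacci numbers appear as the largest entries of the integral friezes of Conway and Coxeter \cite{CC} in the work of Cheah and de Saint Germain \cite{CS}. We prove the versions of these last two results that we need.

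Section~\ref{sec-back} collects the facts about harmonic maps, trees and horocycles that we use. Section~\ref{sec-region} studies the region defined by \eqref{star}. Section~\ref{sec-dist} constructs the canonical horocycles and estimates their distances. The theorems are proved in Section~\ref{sec-image}.

\section{Background}\label{sec-back}

\subsection{Harmonic embeddings of the plane}
Let $g=\sigma^2|du|^2$ be the metric of curvature $-1$ on $\Htwo$, and let $d$ be its distance. A harmonic map $u:\C\to\Htwo$ has Hopf differential $\sigma^2u_z\bar u_z\,dz^2$ and $\partial$-energy density $H=\sigma^2|u_z|^2$.

Every $\Phi\in\Q_n$ is the Hopf differential of an orientation preserving harmonic embedding for which $H|dz|^2$ is complete \cite{TW,WA}. Up to isometries of $\Htwo$, it is the only harmonic map with this Hopf differential and $H>0$ \cite[Theorem~5.1]{Li}. Its image $Y$ is the interior of an ideal $N$-gon \cite[Theorem~1.1]{HTTW}. We have $H>|P|$ and
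\begin{equation}\label{eq-boch}
\Delta\log H=2\left(H-|P|^2/H\right).
\end{equation}

Away from the zeros, take a natural coordinate $x+\ii y$, so that $\Phi=(dx+\ii\,dy)^2$, and define $w>0$ by $e^{2w}=H/|P|$. Then $w_{xx}+w_{yy}=2\sinh2w$, and
\begin{equation}\label{eq-pull}
u^*g=4\cosh^2w\,dx^2+4\sinh^2w\,dy^2=4\,dx^2+\mu,\qquad \mu=\frac{(H-|P|)^2}{H}\,|dz|^2 .
\end{equation}
Note that $\mu$ is a continuous positive conformal metric on all of $\C$.

Let $\rho$ be the distance to the zeros in the $\Phi$-metric $|P||dz|^2$. We use the decay estimate of Minsky \cite{Min} and Han \cite{Han}: with an absolute constant $C$,
\begin{equation}\label{eq-decay}
w+|w_x|+|w_y|\le Ce^{-\rho}\qquad\text{where }\rho\ge1 .
\end{equation}
Indeed, the Keller--Osserman estimate bounds $w$ by an absolute constant where $\rho\ge1/2$. Comparison with a multiple of $\cosh(\sqrt2x)\cosh(\sqrt2y)$ on a flat disc of radius $\rho-1/2$ gives the bound for $w$. Interior estimates give the bound for its gradient.

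\subsection{Trajectories and trees}
The tree $T=T_\Phi$ is the quotient of $\C$ by the pseudo-distance $d_T(z,z')=\inf\int_\gamma|dx|$, where $\gamma$ runs over the paths from $z$ to $z'$. We write $\pr:\C\to T$ for the projection. Using $|dy|$ instead gives the horizontal tree. The zeros of $P$ project to vertices of both trees. The following facts are standard \cite{Str}.

\begin{enumerate}
\item[(T1)] There are $N$ vertical end domains $E_j$. A natural coordinate $x_j+\ii y_j$ maps $E_j$ onto the half-plane $x_j>0$, so $\rho\ge x_j$ there. On $E_j$ we have $\pr=q_j(x_j)$, where $q_j(x)$ is the point of the $j$-th infinite edge at distance $x$ from its vertex.
\item[(T2)] The point $z_j(s)=se^{2\pi\ii j/N}$ lies in $E_j$ for $s\ge s_0$, and $x_j(z_j(s))\to\infty$ as $s\to\infty$. One can choose $s_0$ uniformly on bounded subsets of $\Q_n$, since the expansion $\int\sqrt P\,dz=\frac2Nz^{N/2}(1+o(1))$ in sectors is uniform on such sets.
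\item[(T3)] The horizontal foliation has $N$ end domains, one for each side $ij$, and at most $n-1$ strip domains, each belonging to a diagonal $ij$. The trajectories of such a domain run from $E_i$ to $E_j$. The heights of the strips are the lengths of the finite edges of the horizontal tree.
\item[(T4)] A geodesic of the $\Phi$-metric minimizes both $\int|dx|$ and $\int|dy|$. In particular, $\pr$ is isometric on horizontal trajectories.
\end{enumerate}

If $i,j,k,l$ are in cyclic order, the lines of $T$ joining the ends $i,k$ and $j,l$ meet. Hence
\begin{equation}\label{eq-four}
t_{ik}+t_{jl}=\max\{t_{ij}+t_{kl},\ t_{il}+t_{jk}\}.
\end{equation}
We give $\T_n$ the topology defined by the functions $t_{ij}$.

\begin{lem}\label{lem-tree}
The space $\T_n$ is homeomorphic to $\R^{n-1}$. The tree $T_\Phi$, and the numbers $x_j(z_j(s))$ for large fixed $s$, depend continuously on $\Phi$.
\end{lem}
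\begin{proof}
A finite edge separates some interval of labels $\{i+1,\dots,j\}$ from the others. So it is dual to a diagonal of an $N$-gon whose sides carry the labels, and a tree amounts to a set of non-crossing diagonals with positive weights. The $t_{ij}$ are sums of weights. Conversely, the weight of the above diagonal is $\frac12(t_{ij}+t_{i+1,j+1}-t_{i,j+1}-t_{i+1,j})$, which is $0$ if the edge is absent. Thus $\T_n$ is the cone over the simplicial complex of non-crossing diagonals. This complex is a sphere of dimension $N-4$ \cite{Lee}.

Let $\Phi_\kappa\to\Phi$, with trees $T_\kappa$, and fix $z,z'$. The densities $|dx|$ converge locally uniformly, so $\limsup d_{T_\kappa}(z,z')\le d_T(z,z')$. The $\Phi_\kappa$-geodesics from $z$ to $z'$ have bounded $\Phi_\kappa$-length. They therefore stay in a compact set, and their parts outside the Euclidean $\epsilon$-discs about the zeros of $P$ have bounded Euclidean length. For each disc in turn, replace the arc between the first entry and the last exit by a straight segment. The resulting paths show that $d_T(z,z')\le\liminf d_{T_\kappa}(z,z')+O(\epsilon)$. So $d_T(z,z')$ is continuous in $\Phi$. With $z_j=z_j(s)$, the lemma now follows from
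\begin{align*}
2x_j(z_j)&=d_T(z_j,z_{j-1})+d_T(z_j,z_{j+1})-d_T(z_{j-1},z_{j+1}),\\
t_{ij}&=d_T(z_i,z_j)-x_i(z_i)-x_j(z_j).\qedhere
\end{align*}
\end{proof}

\subsection{Decorated polygons}
A \emph{decorated polygon} is an ideal polygon with labelled vertices $\xi_j$, in counterclockwise order, together with a Busemann function $B_j$ at each vertex. In the disc model,
$$
B_j(p)=\log\frac{2r_j^2\,|\xi_j-p|^2}{1-|p|^2},\qquad r_j>0 .
$$
Choosing $B_j$ is the same as choosing the horocycle $\{B_j=0\}$. We identify decorated polygons that differ by an orientation preserving isometry. Along the geodesic from $\xi_i$ to $\xi_j$,
\begin{equation}\label{eq-lambda}
B_i+B_j=2\log\lambda_{ij},\qquad\text{where}\quad\lambda_{ij}=r_ir_j|\xi_i-\xi_j|.
\end{equation}
The $\lambda_{ij}$ are Penner's lambda lengths \cite{Pen}. For $i,j,k,l$ in cyclic order they satisfy Ptolemy's relation $\lambda_{ik}\lambda_{jl}=\lambda_{ij}\lambda_{kl}+\lambda_{il}\lambda_{jk}$. A \emph{triangulation} is a set of $n-1$ non-crossing diagonals. The lambda lengths of the sides and of the members of any triangulation give a homeomorphism from the space of decorated polygons onto $\R_{>0}^{2N-3}$ \cite{Pen}.

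\section{Polygons dominating a tree}\label{sec-region}

For a tree $T\in\T_n$ and a decorated polygon, put
$$
\tau_{ij}=\lambda_{ij}\,e^{-t_{ij}}.
$$
By \eqref{eq-four}, Ptolemy's relation becomes
\begin{equation}\label{eq-ptol}
\tau_{ik}\tau_{jl}=\eta\,\tau_{ij}\tau_{kl}+\eta'\,\tau_{il}\tau_{jk},\qquad \eta,\eta'>0,\quad\max\{\eta,\eta'\}=1 .
\end{equation}
The coefficients depend only on $T$ and the four labels. They all equal $1$ for the tree $T_0$ with a single vertex.

In this section we fix $T$ and consider only decorated polygons with $\tau=1$ on every side. For any triangulation $S$, the numbers $\tau_e$, $e\in S$, are coordinates identifying this space with $\R_{>0}^{n-1}$. Let $V_S$ be the point at which these coordinates all equal $1$. Define
$$
U_T=\{\tau_e>1\text{ for all diagonals }e\},\qquad K_T=\{\tau_e\ge1\text{ for all diagonals }e\}.
$$
Thus $U_T$ is the set of decorated polygons satisfying \eqref{star}.

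\begin{lem}\label{lem-vertex}
Let $S$ be a triangulation, and let $e$ be a chord crossing $c$ of its members. Then $\tau_e$ is a Laurent polynomial with positive coefficients in the coordinates given by $S$. Moreover,
$$
1\le\tau_e(V_S)\le M_e\le F_{c+2},
$$
where $M_e$ is the value of $\tau_e(V_S)$ for the tree $T_0$. The first inequality is strict if $c\ge1$.
\end{lem}
\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Let $e=ik$, and let $jl$ be the first member of $S$ that it crosses, starting from $i$. Then $ijl$ is a triangle of $S$. Every member of $S$ crossing $jk$ or $kl$ also crosses $ik$ and differs from $jl$. So the induction hypothesis applies to $jk$ and $kl$, and dividing \eqref{eq-ptol} by $\tau_{jl}$ proves the first claim.

At $V_S$ we get
$$
\tau_{ik}=\eta\,\tau_{kl}+\eta'\tau_{jk},\qquad M_{ik}=M_{kl}+M_{jk}.
$$
Hence $1<\tau_{ik}\le M_{ik}$. If $c=1$, then $M_{ik}=2=F_3$. If $c\ge2$, the second member of $S$ crossed by $ik$ ends at $j$ or at $l$. So one of $jk$, $kl$ crosses at most $c-2$ members, and $M_{ik}\le F_{c+1}+F_c=F_{c+2}$.
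\end{proof}

\begin{lem}\label{lem-region}
The set $U_T$ is nonempty, connected and dense in $K_T$. Any product of the functions $\tau_e$ attains its maximum over $K_T$ at one of the points $V_S$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-vertex}, every $V_S$ lies in $K_T$. At a point of $K_T$, call a diagonal $e$ \emph{tight} if $\tau_e=1$. The right side of \eqref{eq-ptol} exceeds $1$ on $K_T$, so tight diagonals do not cross. Extend them to a triangulation $S$. Near the given point, $K_T$ is defined by the inequalities $\tau_e\ge1$ on the tight coordinates, and $U_T$ by the corresponding strict inequalities. Hence $U_T$ is dense in $K_T$, and each point of $K_T$ has a neighborhood meeting $U_T$ in a connected set. It follows that $U_T$ is connected if $K_T$ is.

Suppose that some $e\in S$ is not tight. Vary $\log\tau_e$ and keep the other coordinates fixed. Let $e'$ be the diagonal obtained by flipping $e$ in $S$. By \eqref{eq-ptol}, the product $\tau_e\tau_{e'}$ stays constant. So in each of the two directions there is a first moment at which a new diagonal becomes tight, and until then we remain in $K_T$. A product of the functions $\tau$ is convex in $\log\tau_e$, by Lemma~\ref{lem-vertex}. Its value at one of the two endpoints is therefore at least its initial value. After finitely many such steps we reach a point with $n-1$ tight diagonals. This proves the last claim, and joins every point of $K_T$ to some $V_S$ within $K_T$.

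Finally, start at $V_S$ and increase one coordinate $\tau_e$. The first new tight diagonal crosses no member of $S\setminus\{e\}$, so it is $e'$. Thus $V_S$ is joined in $K_T$ to $V_{S'}$, where $S'$ is the flipped triangulation. Any two triangulations are related by flips, so $K_T$ is connected.
\end{proof}

\begin{cor}\label{cor-manifold}
The space $\U_n=\{(T,D)\,;\ T\in\T_n,\ D\in U_T\}$ is a connected manifold of dimension $2n-2$.
\end{cor}
\begin{proof}
The coordinates of one triangulation identify $\U_n$ with an open subset of $\T_n\times\R_{>0}^{n-1}$. Its projection to $\T_n\cong\R^{n-1}$ is open and has nonempty connected fibers.
\end{proof}

\section{Distance estimates}\label{sec-dist}

Let $\Phi\in\Q_n$ have embedding $u$, image $Y$ and tree $T$. Put
$$
f=\pr\circ\, u^{-1}:Y\to T .
$$
Since $Y$ is convex, \eqref{eq-pull} gives the well-known inequality
\begin{equation}\label{eq-lip}
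2\,d_T(f(p),f(p'))\le d(p,p').
\end{equation}
So $f$ extends to the closure $\overline Y\subset\Htwo$, with the same bound. In this section, $C$ denotes absolute constants.

\begin{lem}\label{lem-horo}
There is a counterclockwise labelling $\xi_j$ of the vertices of $Y$, and there are unique Busemann functions $B_j$ at $\xi_j$, such that
\begin{equation}\label{eq-horo}
|B_j\circ u+2x_j|\le Ce^{-x_j}\quad\text{and}\quad\vartheta_j\le Ce^{-x_j}\qquad\text{on }\{x_j\ge1\}\subset E_j .
\end{equation}
Here $\vartheta_j$ is the angle between $\partial u/\partial x_j$ and the direction of $\xi_j$.
\end{lem}
\begin{proof}
Work in the natural coordinate of $E_j$. Fix $y$ and let $c(x)=u(x+\ii y)$. By \eqref{eq-pull}, this curve has speed $2\cosh w$, and its geodesic curvature has absolute value $|w_y|/(2\cosh w)$. For an ideal point $\xi$, let $\vartheta(x)\in[0,\pi]$ be the angle between $c'(x)$ and the direction of $\xi$. Along a unit speed geodesic this angle has derivative $\sin\vartheta$. So along $c$ we have, almost everywhere,
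$$
\vartheta'\ge2\cosh w\,\sin\vartheta-|w_y|\ge-|w_y|.
$$
Choose $\xi$ so that $\vartheta(X)=0$. Then \eqref{eq-decay} gives $\vartheta(x)\le Ce^{-x}$ for $1\le x\le X$. Letting $X\to\infty$ along a subsequence, we find a point $\xi_j$ for which this holds for all $x\ge1$.

A Busemann function $B$ at $\xi_j$ then satisfies
$$
(B\circ c)'=-2\cosh w\,\cos\vartheta=-2+O(e^{-2x}).
$$
So exactly one choice $B_j$ satisfies \eqref{eq-horo} along $c$. By \eqref{eq-pull} and \eqref{eq-decay}, $d(u(x+\ii y),u(x+\ii y'))\to0$ as $x\to\infty$. Hence $\xi_j$ and $B_j$ do not depend on $y$.

Since $B_j\circ c\to-\infty$, the curve $c$ converges to $\xi_j$, which is therefore a vertex of $Y$. In an upper half-plane model with $\xi_j=\infty$, the polygon lies in a vertical strip, and the height of $c(x)$ is asymptotic to a multiple of $e^{2x}$. If $\xi_i=\xi_j$ with $i\ne j$, the two corresponding curves would thus stay at bounded distance, contrary to \eqref{eq-lip}. So the $\xi_j$ are the $N$ vertices. Their order is counterclockwise because an orientation preserving homeomorphism $\C\to Y$ preserves the cyclic order of disjoint proper rays.
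\end{proof}

We denote by $D_\Phi$ the polygon $Y$ decorated by these $B_j$. The half-plane picture at the end of the proof also shows the following. If $p(x)\in\overline Y$ and $B_j(p(x))=-2x$, then for fixed $y$, in the coordinate of $E_j$,
\begin{equation}\label{eq-cusp}
d\bigl(p(x),u(x+\ii y)\bigr)\to0,\quad\text{and hence}\quad d_T\bigl(f(p(x)),q_j(x)\bigr)\to0,\qquad\text{as }x\to\infty .
\end{equation}

\begin{lem}\label{lem-tau}
The decorated polygon $D_\Phi$ belongs to $U_T$. If a horizontal trajectory $\Gamma$ runs from $E_i$ to $E_j$ at $\Phi$-distance at least $R\ge1$ from the zeros, then
\begin{equation}\label{eq-strip}
0\le\log\tau_{ij}\le Cn\,e^{-R}.
\end{equation}
\end{lem}
\begin{proof}
Let $ij$ be any chord. On the geodesic from $\xi_i$ to $\xi_j$, let $p_i(x)$ and $p_j(x)$ be the points where $B_i=-2x$ and $B_j=-2x$, respectively. By \eqref{eq-lambda} and \eqref{eq-cusp}, for large $x$,
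\begin{equation}\label{eq-two}
d(p_i,p_j)=4x+2\log\lambda_{ij},\qquad 2\,d_T(f(p_i),f(p_j))=4x+2t_{ij}+o(1).
\end{equation}
So \eqref{eq-lip} gives $\tau_{ij}\ge1$. If $ij$ is a diagonal, the geodesic lies in $Y$. Since $\mu>0$, the length of a fixed compact segment of it strictly exceeds the integral of $2|dx|$ over the preimage of that segment. The difference does not depend on $x$, so $\tau_{ij}>1$.

By (T4), the arc of $\Gamma$ between $\{x_i=x\}$ and $\{x_j=x\}$ has $\Phi$-length $2x+t_{ij}$. Its image has length $\int2\cosh w$. By \eqref{eq-cusp}, the endpoints of the image are at distance $4x+2\log\lambda_{ij}+o(1)$. With $s$ the $\Phi$-arc length on $\Gamma$, it follows that
$$
\log\tau_{ij}\le\int_\Gamma(\cosh w-1)\,ds\le C\int_\Gamma e^{-2\rho}\,ds .
$$
Let $\rho_0(s)$ be the distance from $\Gamma(s)$ to one given zero, and let it be least at $s_*$. As $\Gamma$ minimizes length, $|s-s_*|\le\rho_0(s)+\rho_0(s_*)\le2\rho_0(s)$. Thus $2\rho_0(s)\ge R+|s-s_*|/2$, and $\int e^{-2\rho_0}ds\le4e^{-R}$. Summing over the zeros proves \eqref{eq-strip}.

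If $ij$ is a side, its horizontal end domain contains trajectories with $R$ arbitrarily large. Hence $\tau_{ij}=1$.
\end{proof}

The next lemma shows that the values of $f$ on $\partial Y$ depend only on $T$ and $D_\Phi$.

\begin{lem}\label{lem-bdry}
Let $p$ lie on the side of $Y$ from $\xi_i$ to $\xi_j$. Then $f(p)$ lies on the line of $T$ joining the ends $i$ and $j$, and $d_T(f(p),q_i(x))=x+\frac12B_i(p)$ for all large $x$.
\end{lem}
\begin{proof}
For large $x$, the number $b_i=d_T(f(p),q_i(x))-x$ does not depend on $x$. Applying \eqref{eq-lip} and \eqref{eq-cusp} along the side gives $b_i\le\frac12B_i(p)$. Likewise $b_j\le\frac12B_j(p)$. Therefore
$$
t_{ij}\le b_i+b_j\le\log\lambda_{ij}=t_{ij},
$$
where the first step is the triangle inequality in $T$. So equality holds in each of these inequalities.
\end{proof}

\begin{lem}\label{lem-cont}
The decorated polygon $D_\Phi$ depends continuously on $\Phi\in\Q_n$.
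\end{lem}
\begin{proof}
Let $\Phi_\kappa\to\Phi$, and normalize the embeddings by $u_\kappa(0)=0$. It suffices to prove convergence along a subsequence. By \eqref{eq-boch},
$$
2H_\kappa-2|P_\kappa|\le\Delta\log H_\kappa\le2H_\kappa .
$$
The first inequality bounds $H_\kappa$ from above on compact sets, by the Keller--Osserman estimate. On large circles, $H_\kappa>|P_\kappa|\ge1$. So the second inequality and the maximum principle bound $\log H_\kappa$ from below on compact sets. The energy densities are at most $2H_\kappa$. Hence a subsequence of $u_\kappa$ converges smoothly on compact sets to a harmonic map $u$ with Hopf differential $\Phi$ and $H>0$. By uniqueness, $u$ is the embedding of $\Phi$.

We may assume that $\xi_j^\kappa$ converges to some point $\xi'$. Fix a large $s$ and let $z=z_j(s)$. By Lemma~\ref{lem-tree}, $x_j^\kappa(z)\to x_j(z)$. The vectors $\partial/\partial x_j^\kappa$ at $z$ also converge, being given by the same branch of $P_\kappa^{-1/2}$. So the angle estimate in \eqref{eq-horo} passes to the limit. It shows that $\xi'$ and $\xi_j$ are seen from $u(z)$ at an angle of at most $2Ce^{-x_j(z)}$.

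If $\xi'\ne\xi_j$, this angle would tend to $\pi$ as $s\to\infty$. Indeed, in the half-plane model with $\xi_j=\infty$, the point $u(z)$ rises to infinity within a vertical strip. So $\xi'=\xi_j$. The first estimate in \eqref{eq-horo} now gives $\limsup|\log r_j^\kappa-\log r_j|\le Ce^{-x_j(z)}$. Letting $s\to\infty$, we get $r_j^\kappa\to r_j$.
\end{proof}

\section{Images of harmonic embeddings}\label{sec-image}

We prove Theorem~\ref{thm-1} in the following stronger form.

\begin{thm}\label{thm-main}
The map $\Psi:\Q_n\to\U_n$ given by $\Psi(\Phi)=(T_\Phi,D_\Phi)$ is a homeomorphism.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem-tree}, \ref{lem-tau} and~\ref{lem-cont}, the map is well defined and continuous. By Corollary~\ref{cor-manifold}, its source and target are connected manifolds of dimension $2n-2$. We show that it is injective and proper. It is then open by invariance of domain, and it has closed image, so the theorem follows.

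\smallskip
\emph{Step 1: a differential inequality.} Fix $\Phi$ and a point $o\in T$, and put $h=2\,d_T(f,o)$ on $Y$. Away from the zeros, $h\circ u$ is locally a convex function of $x$ alone, with slopes $\pm2$. This is because $\pr$ is constant on vertical segments and isometric on horizontal ones. So $h\circ u$ is subharmonic there. Being continuous, it is subharmonic on $\C$.

The function $h$ is Lipschitz. By \eqref{eq-pull}, its hyperbolic gradient satisfies $|\nabla h|=1/\cosh w$ almost everywhere. This is bounded away from $1$ on compact subsets of $Y$. Also by \eqref{eq-pull}, the metric $g'=g-dh^2$ agrees almost everywhere with the push-forward of the conformal metric $\mu$. Its area form is $\sqrt{1-|\nabla h|^2}\,dA_g$, and the $g'$-gradient of $h$ is $\nabla h/(1-|\nabla h|^2)$. So the subharmonicity of $h\circ u$ says that
\begin{equation}\label{eq-sub}
\int_Y\langle A(\nabla h),\nabla\varphi\rangle\,dA_g\le0,\qquad A(v)=\frac{v}{\sqrt{1-|v|^2}},
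\end{equation}
for all nonnegative $\varphi\in C_c^\infty(Y)$.

\smallskip
\emph{Step 2: injectivity.} Suppose that $\Psi(\Phi_1)=\Psi(\Phi_2)$. Identifying the trees and the decorated polygons, we obtain two maps $f_1,f_2:\overline Y\to T$. By \eqref{eq-lip} and Lemma~\ref{lem-bdry}, the function $\delta=2\,d_T(f_1,f_2)$ is Lipschitz and vanishes on $\partial Y$. The distance to $\partial Y$ tends to $0$ outside compact subsets of $Y$, including in the cusps. So if $\delta\not\equiv0$, it attains a positive maximum in $Y$.

Let $p$ be a maximum point. Choose $o$ strictly between $f_1(p)$ and $f_2(p)$, and let $h_1,h_2$ be the corresponding functions of Step~1. Near $p$, the point $o$ still separates $f_1$ from $f_2$, so $\delta=h_1+h_2$. As $A$ is odd,
$$
A(\nabla h_1)+A(\nabla h_2)=A(\nabla h_1)-A(-\nabla h_2)=L\,\nabla\delta,
$$
where
$$
L=\int_0^1A'\bigl(s\nabla h_1-(1-s)\nabla h_2\bigr)\,ds .
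$$
The derivative $A'(v)$ is symmetric, with eigenvalues $(1-|v|^2)^{-1/2}$ and $(1-|v|^2)^{-3/2}$. So $L$ is measurable, bounded and uniformly positive near $p$. By \eqref{eq-sub}, $\operatorname{div}(L\nabla\delta)\ge0$ weakly. The strong maximum principle \cite[Theorem~8.19]{GT} shows that $\delta$ is constant near $p$. The set of maximum points is thus open and closed in $Y$, which contradicts the boundary values. Hence $f_1=f_2$.

Away from the images of the zeros, the push-forward of $|dx|$ measures the speed of $f$, so it is the same for the two differentials. By \eqref{eq-pull}, the orientation preserving diffeomorphism $\psi=u_2^{-1}\circ u_1$ of $\C$ satisfies $\psi^*\mu_2=\mu_1$. It is therefore complex affine, and $\psi^*\Phi_2=\Phi_1$. By the normalization of $\Q_n$, it is multiplication by an $N$-th root of unity. It preserves the labels of the end domains, because $f_1=f_2$. So it is the identity, and $\Phi_1=\Phi_2$.

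\smallskip
\emph{Step 3: properness.} Let $\Psi(\Phi)$ range over a compact subset of $\U_n$. Then the $t_{ij}$ are bounded, and $\log\tau_{ij}\ge\epsilon>0$ for all diagonals. The middle trajectory of a horizontal strip of height $2R$ is at distance at least $R$ from the zeros. By (T3) and \eqref{eq-strip}, the heights of all horizontal strips are therefore bounded. So the distances between vertices are bounded in both trees. By (T4), the $\Phi$-distance between any two zeros is bounded.

Let $\zeta_1,\dots,\zeta_n$ be the zeros, numbered so that $\Lambda=|\zeta_1-\zeta_2|$ is their Euclidean diameter. Every path from $\zeta_1$ to $\zeta_2$ has $\Phi$-length at least
$$
\int_0^\Lambda\prod_{k=1}^n\bigl|\,s-|\zeta_k-\zeta_1|\,\bigr|^{1/2}ds\ \ge\ \frac\Lambda2\left(\frac{\Lambda}{4n}\right)^{n/2}.
$$
The inequality holds because the points $s$ within $\Lambda/(4n)$ of some $|\zeta_k-\zeta_1|$ form a set of measure at most $\Lambda/2$. So $\Lambda$ is bounded. As the zeros sum to $0$, the differential $\Phi$ stays in a bounded subset of $\Q_n$.
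\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The decorations of the given labelled polygon correspond bijectively to the vectors $(r_j)$. By \eqref{eq-lambda}, those in $U_T$ are the solutions of \eqref{star}. So Theorem~\ref{thm-main} identifies these solutions with the required differentials.

For odd $N$, the equations in \eqref{star} have exactly one positive solution. For even $N$, their solutions, if there are any, form a family $r_je^{(-1)^js}$, $s\in\R$. The diagonals joining two even labels bound $s$ from below, and those joining two odd labels bound it from above. The remaining inequalities do not involve $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
By \eqref{eq-lambda}, the expression inside the absolute value is
$$
\log\frac{\tau_{ij}\tau_{kl}}{\tau_{jk}\tau_{li}} .
$$
All four factors are at least $1$, and a cyclic shift of the labels changes the sign. So it suffices to show that $\tau_{ij}\tau_{kl}\le C_n$ on $K_T$. For $n=2$, both chords are sides and there is nothing to prove.

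Let $n\ge3$. By Lemmas~\ref{lem-vertex} and~\ref{lem-region}, we need only bound $M_{ij}M_{kl}$ for an arbitrary triangulation $S$. At least two members of $S$ cut off a single vertex. Such a member is crossed only by chords ending at that vertex, and so by at most one of $ik$ and $jl$. Hence the crossing numbers $c,c'\le n-1$ of these two chords satisfy $c+c'\le2n-4$. Either both are at most $n-2$, or one is $n-1$ and the other is at most $n-3$. By \eqref{eq-ptol} for $T_0$ and Lemma~\ref{lem-vertex},
$$
M_{ij}M_{kl}\le M_{ik}M_{jl}-1\le\max\{F_n^2,\ F_{n-1}F_{n+1}\}-1=C_n .
$$
The last step is Cassini's identity $F_{n-1}F_{n+1}-F_n^2=(-1)^n$.

For sharpness, take $T=T_0$. List the labels as $v_1,v_2,v_3,v_4,\ldots=0,1,-1,2,\ldots$, and let $S$ be the zigzag triangulation with triangles $v_av_{a+1}v_{a+2}$. The recursion in the proof of Lemma~\ref{lem-vertex} gives $M_{v_av_b}=F_{|a-b|}$. In the quadrilateral with vertices $v_1,v_2,v_{N-1},v_N$, the opposite sides $v_1v_2$ and $v_{N-1}v_N$ give the product $1$. The other two pairings give $F_n^2$ and $F_{n-1}F_{n+1}$. By \eqref{eq-ptol}, the smaller of these belongs to the second pair of opposite sides. So one cross-ratio equals $C_n$ at $V_S$. By Lemma~\ref{lem-region} and Theorem~\ref{thm-main}, $V_S$ is a limit of decorated polygons $D_\Phi$ with $T_\Phi=T_0$.
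\end{proof}

We now return to rotational symmetry. Let $N=k\ell$ with $k\ge2$, and let $\omega=e^{2\pi\ii/k}$. The members of $\Q_n$ that are invariant under $z\mapsto\omega z$ are the differentials $z^{k-2}Q(z^k)\,dz^2$, with $Q$ monic of degree $\ell-1$.

\begin{thm}\label{thm-sym}
Let $T$ be the tree of an invariant differential. Up to isometry, the images of the invariant differentials with tree $T$ are exactly the polygons with $\xi_{j+\ell}=\omega\xi_j$ for which \eqref{star} has a solution with $r_{j+\ell}=r_j$. These labelled polygons form a manifold of dimension $2\lfloor(\ell-1)/2\rfloor$. It is a single point if and only if $\ell\le2$.
\end{thm}
\begin{proof}
Pulling back by the rotation shifts the labels of $T_\Phi$ and $D_\Phi$ by $\ell$. By Theorem~\ref{thm-main}, $\Phi$ is invariant exactly when both are invariant under this shift. An isometry realizing the shift on $D_\Phi$ has order $k$. Once its fixed point is moved to $0$, it is multiplication by $\omega$. This proves the first claim.

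The symmetric polygons are parametrized by the angles $\alpha_j>0$ from $\xi_j$ to $\xi_{j+1}$, where $j\in\Z_\ell$ and $\sum\alpha_j=2\pi/k$. They form an open simplex of dimension $\ell-1$. The equations in \eqref{star} read
$$
2r_jr_{j+1}\sin(\alpha_j/2)=e^{t_{j,j+1}},\qquad j\in\Z_\ell .
$$
For odd $\ell$ they are always solvable. For even $\ell$ they are solvable exactly when
\begin{equation}\label{eq-alt}
\sum_{j\in\Z_\ell}(-1)^j\log\sin(\alpha_j/2)=\sum_{j\in\Z_\ell}(-1)^jt_{j,j+1}.
\end{equation}
The partial derivatives of the left side are nonzero and alternate in sign, so \eqref{eq-alt} defines a smooth hypersurface in the simplex. In both cases, any solution $(r_j)$ extends continuously to nearby admissible angles, and the strict inequalities persist. Our polygons therefore form a nonempty open subset of the simplex or of the hypersurface. This gives the dimension. For $\ell=1$ the simplex is a point. For $\ell=2$, equation \eqref{eq-alt} has the unique solution
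\begin{equation}\label{eq-AW}
\tan\frac{\alpha_0}2=\frac{\sin(\pi/k)}{\cos(\pi/k)+e^{t_{12}-t_{01}}},
\end{equation}
and the last claim follows.
\end{proof}

For $[z^{2m}-(a+\ii b)z^{m-1}]dz^2$ we have $k=m+1$ and $\ell=2$. By \cite[Lemma~1.1]{AW}, the numbers $t_{01}$ and $t_{12}$ are $0$ and $\pi|b|/(m+1)$ in some order. So \eqref{eq-AW} is the main theorem of \cite{AW}.

The bounds of Section~\ref{sec-region} also control the map $u$ itself.

\begin{cor}\label{cor-dist}
For every $\Phi\in\Q_n$ and all $z,z'\in\C$,
$$
0\le d(u(z),u(z'))-2\,d_T(z,z')\le2\log(2N^2F_{n+1}).
$$
The upper bound cannot be replaced by a number smaller than $2\log F_{n+1}$.
\end{cor}
\begin{proof}
The lower bound is \eqref{eq-lip}. By Lemmas~\ref{lem-vertex} and~\ref{lem-region}, $\tau_{ij}\le F_{n+1}$ for every chord. In the hyperboloid model, write $e^{B_j(p)}=-\langle p,W_j\rangle$ with $W_j$ a null vector. Then $-\langle W_i,W_j\rangle=2\lambda_{ij}^2$ for $i\neq j$. A point $p$ on a side of $Y$ equals $\frac12\sum_ie^{-B_i(p)}W_i$, where $i$ runs over the two ends of that side. So for $p,p'\in\partial Y$,
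$$
\cosh d(p,p')=\frac12\sum_{i\ne j}\tau_{ij}^2\,e^{2t_{ij}-B_i(p)-B_j(p')},
$$
where $i$ and $j$ run over the ends of the sides containing $p$ and $p'$. By Lemma~\ref{lem-bdry} and the triangle inequality, each exponent is at most $2\,d_T(f(p),f(p'))$. There are at most four terms, so
$$
d(p,p')-2\,d_T(f(p),f(p'))\le2\log(2F_{n+1}).
$$
The left side is $2$-Lipschitz in each variable on $\overline Y$. As $Y$ has area $n\pi$, each of its points is within $\log N$ of $\partial Y$. This gives the upper bound. The last claim follows from \eqref{eq-two} and the zigzag example, in which $M_{v_1v_N}=F_{n+1}$.
\end{proof}

We end with two remarks.

\begin{rem}
Replacing $\Phi$ by $s\Phi$ multiplies $d_T$ by $\sqrt s$. So Corollary~\ref{cor-dist} gives the convergence theorem of Sakai for polygons \cite{Sakai} with the rate $O(s^{-1/2})$. The implied constant depends only on the degree.
\end{rem}

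\begin{rem}
For $n\ge3$ and without symmetry, no tree determines the image. Indeed, $U_T$ has dimension $n-1\ge2$, while the decorations of one polygon that lie in $U_T$ form at most an interval. For example, let $n=3$ and $T=T_0$. Then $X=\tau_{02}$ and $X'=\tau_{03}$ are cross-ratios which determine the pentagon. On the other three diagonals, $\tau$ takes the values $(1+X)/X'$, $(1+X')/X$ and $(1+X+X')/(XX')$. So the cubic polynomials with the same tree as $z^3dz^2$ give exactly the pentagons with
$$
X>1,\qquad X'>1,\qquad|X-X'|<1,\qquad(X-1)(X'-1)<2,
$$
and each of these labelled pentagons occurs for exactly one member of $\Q_3$ with that tree.
\end{rem}

\end{document}
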